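\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\HHH}{{\mathfrak H}}
\newcommand{\TTT}{{\mathscr T}}
\newcommand{\MMM}{{\mathscr M}}
\newcommand{\EEE}{{\mathscr E}}
\newcommand{\AAA}{{\mathscr A}}
\renewcommand{\theta}{\vartheta}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ac}{a.c.}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Toric Modular Forms and Shifted Cones}
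\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borisov and Gunnells attached a $q$-series to a piecewise-linear
function on a complete fan. They proved that the series of level $l$
span a ring $\TTT(l)$ of modular forms for $\Gamma_1(l)$, and found
generators for this ring. We give a short proof of their theorem, for
all fans and all $l\geq 2$, that uses no homological algebra and no
algebraic geometry.

The main step is to translate the fan by a small generic vector. This
gives the convergence of the series, and also its evaluation in theta
functions. We then recover the stability of $\TTT(l)$ under the Hecke
operators, lifting, and the Fricke involution.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

\subsection{}
The division values of the Weierstrass functions are among the oldest
examples of modular forms, and Hecke \cite{Hecke} showed that those of
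the $\zeta$-function give Eisenstein series of weight one. The ring
generated by such series has a surprising combinatorial description.
Starting from a formula of Borisov and Libgober \cite{BL} for the
elliptic genus of a toric variety, Borisov and Gunnells \cite{BG}
defined a ring $\TTT(l)$ spanned by certain sums over the cones of
complete fans. Their main theorem \cite[Theorem~4.11]{BG} makes two
assertions:
\begin{itemize}
\item $\TTT(l)$ consists of holomorphic modular forms for
$\Gamma_1(l)$.
\item $\TTT(l)$ is generated by explicit Eisenstein series, which have
weight one if $l\geq 5$.
\end{itemize}
They also showed that $\TTT(l)$ is compatible with the Hecke
operators, with lifting of oldforms, and with the Fricke involution.
These results underlie their work on the nonvanishing of $L$-functions
\cite{BG2}.

In this paper we give a simpler proof of the main theorem
(Theorem~\ref{main}), including the convergence of the sums, and then
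deduce the compatibilities. We assume no result of \cite{BG}. What we
do assume is standard, and is listed in \S\ref{appendix}.

\subsection{}
To explain the method, we need some notation. Put
$\ee(z)=\exp(2\pi\ii z)$, and for $\tau$ in the upper halfplane $\HHH$
put $q=\ee(\tau)$ and $\Lambda=\ZZ+\ZZ\tau$. We write $\MMM_r(l)$ for
the space of holomorphic modular forms of weight $r$ for
$\Gamma_1(l)$. Let $N$ be a lattice with dual $M$, and let
$\deg\colon N\to\CC$ be linear on each cone of a complete fan. The
formal series $\sum_{n\in N}\ee(\deg n)x^n$ represents a rational
function $R(x)$, and the sum to be studied is
\[
f_{N,\deg}=\sum_{m\in M}R(q^m).
\]

The argument of \cite{BG}, which is also the one outlined in the
survey \cite{G}, has four stages. Convergence is proved by locating
the weights of some $\operatorname{Tor}$ groups, by means of a Koszul
complex and a contractibility argument. The sum is identified with the
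Euler characteristic of an infinite-dimensional bundle, and evaluated
by Hirzebruch--Riemann--Roch. The transformation law of the resulting
integral is computed, and is used to exclude the quasimodular
Eisenstein series of weight two. Finally, the generators are found by
an induction on the weight.

\subsection{}
We replace the first two stages by one observation. If the fan is
translated by a small generic vector $-\xi$, then its maximal cones
partition $N$, and $R$ becomes a sum of geometric series, one batch
for each maximal cone. In this form $|q|^{m\cdot\xi}R(q^m)$ is bounded
term by term. But $R$ does not depend on $\xi$, so we may point $\xi$
against $m$, and this gives exponential decay. For a nonsingular fan
the same expression, summed over $m$, factors into copies of a
classical series of Kronecker.

The third stage then becomes unnecessary. The quasimodular series
enters our formula only through a factor that is the same for all
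cones and equals $1$ at the point of interest. What is left is a
polynomial in division values of the Weierstrass functions. These are
known to be modular, and the addition theorem reduces them to the
stated generators, with no work beyond weight six.

\subsection{}
Several ingredients are due to others. Translating cones so that their
walls miss the lattice is the ``irrational decomposition'' of Beck and
Sottile \cite{BS}; see \cite{BHS} for this and for the formalism of
rational series. The closest earlier work on our
Theorem~\ref{formula} is that of Hattori and Masuda \cite{HM}. They
define the equivariant elliptic genus of a multi-fan as a sum over
maximal cones, and derive lattice sums of Borisov--Libgober type from
it. Their Duistermaat--Heckman functions, like our $R$, are computed
with a generic vector of which they are independent. Kronecker's
identity is already used in \cite{BL,BG}, and the perturbation of
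$\deg$ by a linear function and the test case $\Proj^k$ come from
\cite{BG}. The use of the addition theorem in \S\ref{level} follows
Khuri-Makdisi's treatment of $\Gamma(l)$ \cite{KM}. According to
\cite{G}, similar sums were also considered by Nahm, in unpublished
work that we have not seen. Our contribution is the proof of
Theorem~\ref{decay} and the direct path from it to
Theorem~\ref{main}.

\subsection{}
The paper is arranged as follows. In \S\ref{cones} we define toric
forms and prove convergence. In \S\ref{kron} we sum the series for a
nonsingular fan. In \S\ref{level} we prove the main theorem. In
\S\ref{hecke}, which the main theorem does not need, we treat the
Hecke operators, lifting, and the Fricke involution. The appendix
(\S\ref{appendix}) states the background on fans and elliptic
functions.

\section{Degree functions and shifted cones}\label{cones}

\subsection{}
Let $N$ be a lattice of rank $r$, let $M$ be its dual, and let
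$\Sigma$ be a complete rational polyhedral fan in $N_\RR$. Denote by
$D$ the set of primitive generators of the rays of $\Sigma$. A
\emph{degree function} on $\Sigma$ is a function $\deg\colon N\to\CC$
that is linear on each cone.

Call a formal series $S=\sum_{n\in N}c_nx^n$ \emph{rational} if $PS$
is a Laurent polynomial for some Laurent polynomial $P\neq0$. In that
case put $\ac S=(PS)/P$. This rational function on the torus
$\operatorname{Hom}(N,\CC^\times)$ does not depend on $P$, and it is
linear in $S$. If $S$ converges absolutely on a nonempty open set,
then $\ac S$ is the analytic continuation of its sum.

For $Y\subset N$ let $S_Y=\sum_{n\in Y}\ee(\deg n)x^n$. If $b\in N$
and linearly independent $d_1,\dots,d_k\in D$ lie in one cone, and
$Y=b+\sum\ZZ_{\geq0}d_i$, then
\begin{equation}\label{geom}
\ac S_Y=\frac{\ee(\deg b)\,x^b}{\prod_i(1-\ee(\deg d_i)x^{d_i})}.
\end{equation}
For each $C\in\Sigma$, the set $C\cap N$ is a finite disjoint union of
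such sets (\S\ref{fans}). Hence $S_{C\cap N}$ is rational, with
denominator dividing $\prod_{d\in D}(1-\ee(\deg d)x^d)$.

For $m\in M$, let $q^m$ be the point of the torus at which
$x^n=q^{m\cdot n}$. We say that $\deg$ is \emph{regular at $\tau$} if
$\deg d\notin\Lambda$ for all $d\in D$. Then the denominator vanishes
at none of the points $q^m$.

\begin{definition}
If $\deg$ is regular at $\tau$, put
\[
f_{N,\deg}(\tau)=\sum_{m\in M}\Bigl(\sum_{C\in\Sigma}
(-1)^{\codim C}(\ac S_{C\cap N})(q^m)\Bigr).
\]
Following \cite{BG}, we call $f_{N,\deg}$ a \emph{toric form} if
$\deg d\notin\ZZ$ for all $d\in D$. Such a $\deg$ is regular when
$\Im\tau$ is large, and is regular at every $\tau$ if it is real.
\end{definition}

Euler's relation \eqref{euler} says that
$\sum_C(-1)^{\codim C}S_{C\cap N}=S_N$. Therefore
\begin{equation}\label{def}
f_{N,\deg}=\sum_{m\in M}R(q^m),\qquad\text{where }
R=R_{N,\deg}=\ac S_N.
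\end{equation}
The fan has disappeared from this formula. In particular we may refine
$\Sigma$ so that it is simplicial, without changing $D$
(\S\ref{fans}), and we assume that this has been done.

\subsection{}
When a maximal cone $C$ is under discussion, we write $d_1,\dots,d_r$
for its generators and $w_1,\dots,w_r$ for the coordinates of
$w\in N_\RR$ in this basis. Choose an integer $h\geq1$ such that
$n_i\in h^{-1}\ZZ$ for all $n\in N$, all $C$, and all $i$. If $\Sigma$
is nonsingular we take $h=1$. Call $\xi\in N_\RR$ a \emph{shift} if
\[
0<|\xi_i|<1/h\quad\text{for all $C$ and $i$.}
\]
The shifts are dense in a neighborhood of the origin.

\begin{lemma}\label{shift}
Let $\xi$ be a shift, and for each maximal cone $C$ let
\[
B_C=\{b\in N\mid 0<b_i+\xi_i<1\text{ for all }i\}.
\]
Then
\[
R=\sum_{C\ \mathrm{maximal}}\ \sum_{b\in B_C}
\frac{\ee(\deg b)\,x^b}{\prod_i(1-\ee(\deg d_i)x^{d_i})}.
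\]
\end{lemma}

\begin{proof}
For $n\in N$, no coordinate $n_i+\xi_i$ is an integer. In particular
none is zero, so $n+\xi$ lies in exactly one maximal cone. The points
$n$ with $n+\xi\in C$ form the disjoint union of the sets
$b+\sum\ZZ_{\geq0}d_i$ with $b\in B_C$. Moreover $B_C\subset C$, since
$b_i>-1/h$ forces $b_i\geq0$. Now apply \eqref{geom} to this partition
of $N$.
\end{proof}

\begin{theorem}\label{decay}
Fix a norm on $M_\RR$. There is a constant $c>0$, depending only on
the fan and the norm, such that whenever $\deg$ is regular at $\tau$,
\[
|R(q^m)|\leq A\,|q|^{c\|m\|}\qquad\text{for all $m\in M$.}
\]
Here $A$ can be chosen locally uniformly in $(\deg,\tau)$. For a fixed
toric form, one $A$ serves for all sufficiently large $\Im\tau$.
\end{theorem}

\begin{proof}
Put $y_i=\ee(\deg d_i)$ and $k_i=m\cdot d_i$. For any shift $\xi$,
Lemma~\ref{shift} gives
\[
|q|^{m\cdot\xi}\,|R(q^m)|\leq\sum_C\sum_{b\in B_C}|\ee(\deg b)|
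\prod_i\frac{|q|^{(b_i+\xi_i)k_i}}{|1-y_iq^{k_i}|}.
\]
By regularity, the numbers $|1-\ee(\deg d)q^k|$ with $d\in D$ and
$k\in\ZZ$ have a lower bound $\varepsilon>0$. Since $0<b_i+\xi_i<1$,
each numerator is at most $\max(1,|q|^{k_i})$, and
$|y_i||q|^{k_i}\leq1+|1-y_iq^{k_i}|$. So each quotient is at most
\[
\max\bigl(\varepsilon^{-1},\,(1+\varepsilon^{-1})/|y_i|\bigr).
\]
Also $B_C$ lies in the finite set of lattice points with
$0\leq b_i\leq1$. Hence
\[
|R(q^m)|\leq A\,|q|^{-m\cdot\xi},
\]
with $A$ independent of both $m$ and $\xi$. By density this holds for
all $\xi$ in some closed ball of radius $c$ about the origin, for the
dual norm. Take $\xi$ in this ball with $m\cdot\xi=-c\|m\|$.

The statements about $A$ follow from the same statements about
$\varepsilon$. These hold because $|q|^k$ tends to $0$ or $\infty$ as
$k\to\pm\infty$, and also as $q\to0$ when $k\neq0$.
\end{proof}

Thus \eqref{def} converges absolutely, and $f_{N,\deg}(\tau)$ is
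holomorphic in $(\deg,\tau)$ on the open set of regular pairs. For a
toric form the convergence is uniform near $q=0$, and $R(q^m)$
vanishes there to order at least $c\|m\|$. So the $q$-expansion has no
negative powers, and each coefficient is a finite sum. This is
\cite[Theorem~2.10]{BG}. We also see from \eqref{def}, using the
product fan, that
\begin{equation}\label{product}
f_{N_1,\deg_1}f_{N_2,\deg_2}=f_{N_1\oplus N_2,\,\deg_1\oplus\deg_2}.
\end{equation}

\section{Kronecker's function and toric forms}\label{kron}

\subsection{}
Let $\theta$ be the odd Jacobi theta function (\S\ref{elliptic}), and
put
\[
F(u,v)=\frac{\theta'(0)\,\theta(u+v)}{\theta(u)\,\theta(v)}.
\]
This function is symmetric, has period $1$ in each variable, and
satisfies $F(u+\tau,v)=\ee(-v)F(u,v)$. For $v\notin\Lambda$, its poles
in $u$ are simple and lie on $\Lambda$, and its residue at $u=0$ is
$1$. The next identity is Kronecker's \cite[Ch.~VIII]{Weil}; we
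include the short proof.

\begin{lemma}\label{kronecker}
If $0<\Im u<\Im\tau$ and $v\notin\Lambda$, then
\[
\sum_{k\in\ZZ}\frac{\ee(ku)}{1-\ee(v)q^k}=-\frac{F(u,v)}{2\pi\ii}.
\]
\end{lemma}

\begin{proof}
The series converges absolutely because $|q|<|\ee(u)|<1$. As functions
of $v$, both sides have period $1$ and are multiplied by $\ee(-u)$
under $v\mapsto v+\tau$. Both have simple poles on $\Lambda$ and no
others, with residue $-1/2\pi\ii$ at $0$. Their difference is
therefore an entire function $\sum c_n\ee(nv)$ with
$c_nq^n=\ee(-u)c_n$. Since $u\notin\Lambda$, every $c_n$ is zero.
\end{proof}

\begin{theorem}\label{formula}
Suppose that $\Sigma$ is nonsingular and that $\deg$ is regular at
$\tau$, and let $\xi$ be a shift. Then the function
\[
u\longmapsto(-2\pi\ii)^{-r}\sum_{C\ \mathrm{maximal}}\
\prod_{i=1}^rF(u\xi_i,\deg d_i)
\]
is holomorphic at $u=0$, and its value there is $f_{N,\deg}(\tau)$.
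\end{theorem}

\begin{proof}
By Theorem~\ref{decay}, the series
$\Phi(u)=\sum_m\ee(u\,m\cdot\xi)R(q^m)$ is holomorphic near $u=0$, and
$\Phi(0)=f_{N,\deg}$. It suffices to identify $\Phi$ with the given
meromorphic function for small $u$ with $\Im u>0$.

The set $B_C$ now consists of one point $b$, with $b_i=0$ if $\xi_i>0$
and $b_i=1$ if $\xi_i<0$. Moreover $m\mapsto(m\cdot d_i)_i$ is a
bijection from $M$ to $\ZZ^r$. Writing $\alpha_i=\deg d_i$, we get
from Lemma~\ref{shift}
\[
\Phi(u)=\sum_C\prod_i\Bigl(\ee(b_i\alpha_i)\sum_{k\in\ZZ}
\frac{\ee(k(u\xi_i+b_i\tau))}{1-\ee(\alpha_i)q^k}\Bigr).
\]
Here $0<\Im(u\xi_i+b_i\tau)<\Im\tau$, so all the sums converge
absolutely. By Lemma~\ref{kronecker}, the $i$th factor is
$(-2\pi\ii)^{-1}$ times
\[
\ee(b_i\alpha_i)F(u\xi_i+b_i\tau,\alpha_i)=F(u\xi_i,\alpha_i).
\qedhere
\]
\end{proof}

\subsection{}
For real $\alpha\notin\ZZ$, the functions $s^{(k)}_\alpha(\tau)$ of
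\cite[\S4.4]{BG} are defined by
\begin{equation}\label{sdef}
\log\bigl(zF(z,\alpha)\bigr)=\sum_{k\geq1}s_\alpha^{(k)}
\frac{(2\pi\ii z)^k}{k!}.
\end{equation}
They arise from projective spaces.

\begin{example}\label{proj}
The fan of $\Proj^k$ lies in $N=\ZZ^{k+1}/\ZZ(1,\dots,1)$. Its rays
are generated by the images $d_0,\dots,d_k$ of the unit vectors, and
its $j$th maximal cone omits $d_j$. Let $\deg d_i=\alpha$ for all $i$.
For distinct $t_0,\dots,t_k\in(0,1)$, the vector $\xi=\sum t_id_i$ is
a shift, with coordinates $t_i-t_j$ in the $j$th cone. For small $u$
and a fixed small circle about $0$, the residue theorem gives
\[
\sum_j\prod_{i\neq j}F(ut_i-ut_j,\alpha)=\frac1{2\pi\ii}\oint
\prod_{i=0}^kF(z+ut_i,\alpha)\,dz.
\]
Let $u\to0$. By Theorem~\ref{formula}, $(-2\pi\ii)^kf_{N,\deg}$ is the
coefficient of $z^k$ in $(zF(z,\alpha))^{k+1}$. By \eqref{sdef},
\[
f_{N,\deg}=(-1)^k\,\frac{k+1}{k!}\,s_\alpha^{(k)}+
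\bigl(\text{a polynomial in }s_\alpha^{(1)},\dots,s_\alpha^{(k-1)}\bigr),
\]
where the polynomial has weight $k$ if $s_\alpha^{(j)}$ is given
weight $j$.
\end{example}

\section{Generators in level $l$}\label{level}

\subsection{}
Fix $l\geq2$. Let $\TTT_r(l)$ be the span of the toric forms
$f_{N,\deg}$ with $N$ of rank $r$ and $\deg(N)\subset\frac1l\ZZ$; rank
zero gives the constants. By \eqref{product},
$\TTT(l)=\bigoplus_r\TTT_r(l)$ is a graded ring.

We compare it with a ring of classical forms. Let $\sigma$, $\zeta$,
$\wp$ be the Weierstrass functions of $\Lambda$, and let
$\eta=\zeta(z+1)-\zeta(z)$. Let $\EEE=\bigoplus_k\EEE_k$ be the graded
$\CC$-algebra generated by
\begin{equation}\label{gens}
s_\alpha=\frac{\zeta(\alpha)-\eta\alpha}{2\pi\ii},\quad
\wp(\alpha),\quad\wp'(\alpha),\quad g_2,\quad g_3
\qquad(\alpha\in\tfrac1l\ZZ\smallsetminus\ZZ).
\end{equation}
These are modular forms for $\Gamma_1(l)$ of weights $1,2,3,4,6$
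(\S\ref{eisenstein}), so $\EEE_k\subset\MMM_k(l)$.

\subsection{}\label{psi}
For $\alpha\in\frac1l\ZZ\smallsetminus\ZZ$, put
$\psi_\alpha(z)=\exp(-\eta\alpha z)\,\sigma(z+\alpha)/\sigma(\alpha)$.
Taylor's formula gives
\begin{equation}\label{logpsi}
\log\psi_\alpha(z)=2\pi\ii s_\alpha z-\sum_{k\geq2}
\wp^{(k-2)}(\alpha)\frac{z^k}{k!}.
\end{equation}
Since $\wp''=6\wp^2-g_2/2$, we have $\wp^{(k-2)}(\alpha)\in\EEE_k$.
Thus $\psi_\alpha(z)$ is a power series with constant term $1$ whose
$k$th coefficient lies in $\EEE_k$. The same is true of $\sigma(z)/z$.

For $\alpha\in\ZZ$, put $\psi_\alpha=\sigma$. From
$\theta(z)=\theta'(0)\exp(-\eta z^2/2)\sigma(z)$ and the periodicity
of $F$ we obtain, for every $\alpha\in\frac1l\ZZ$,
\begin{equation}\label{K}
K_\alpha(u,v):=\exp(\eta uv)\,F(u,\alpha+v)=
\frac{\psi_\alpha(u+v)}{\sigma(u)\,\psi_\alpha(v)}.
\end{equation}
The right-hand side shows that $uvK_\alpha(u,v)$ is holomorphic at the
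origin, and that \emph{its terms of total degree $k+1$ have
coefficients in $\EEE_k$}. Its leading part is $v$ if
$\alpha\notin\ZZ$, and $u+v$ if $\alpha\in\ZZ$.

For $\alpha\notin\ZZ$, setting $v=0$ in \eqref{K} gives
$zF(z,\alpha)=z\psi_\alpha(z)/\sigma(z)$. Comparing \eqref{sdef} with
\eqref{logpsi} and \eqref{logsigma}, we find $s_\alpha^{(1)}=s_\alpha$
and
\begin{equation}\label{low}
s_\alpha^{(2)}=-\frac{\wp(\alpha)}{(2\pi\ii)^2},\qquad
s_\alpha^{(3)}=-\frac{\wp'(\alpha)}{(2\pi\ii)^3},\qquad
s_\alpha^{(4)}=\frac{\frac35g_2-6\wp(\alpha)^2}{(2\pi\ii)^4}.
\end{equation}

\subsection{}
To apply Theorem~\ref{formula} we must pass to a nonsingular
refinement $\Sigma'$ of $\Sigma$, and $\deg$ may take integer values
on the new generators. We therefore perturb it. Choose $\mu\in M$ that
vanishes on no ray of $\Sigma'$. For each $\tau$ and all small
$v\neq0$, the function $\deg+v\mu$ is regular at $\tau$ with respect
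to $\Sigma'$.

\begin{proposition}\label{constant}
Let $\deg$ be any degree function with values in $\frac1l\ZZ$. Then
$v\mapsto f_{N,\deg+v\mu}(\tau)$ is meromorphic at $v=0$, and its
constant term, as a function of $\tau$, belongs to $\EEE_r$. In
particular $\TTT_r(l)\subset\EEE_r$.
\end{proposition}

\begin{proof}
Let $\xi$ be a shift for $\Sigma'$. For a maximal cone $C$ of
$\Sigma'$, put $\alpha_i=\deg d_i$ and $\mu_i=\mu\cdot d_i$. The sum
$\sum_i\xi_i\mu_i=\mu\cdot\xi$ is independent of $C$, so \eqref{K}
gives
\[
G(u,v):=\sum_C\prod_iK_{\alpha_i}(u\xi_i,v\mu_i)=
\exp(\eta uv\,\mu\cdot\xi)\sum_C\prod_iF(u\xi_i,\alpha_i+v\mu_i).
\]
Fix a small $v\neq0$. The exponential equals $1$ at $u=0$. By
Theorem~\ref{formula}, $G$ is holomorphic at $u=0$, with value
$(-2\pi\ii)^rf_{N,\deg+v\mu}$.

On the other hand, by \S\ref{psi}, $(uv)^rG(u,v)$ is holomorphic at
the origin, and its terms of total degree $k+r$ have coefficients in
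$\EEE_k$. Its coefficient of $u^r$ is
$(-2\pi\ii v)^rf_{N,\deg+v\mu}$. This proves meromorphy, and
identifies the constant term with $(-2\pi\ii)^{-r}$ times the
coefficient of $u^rv^r$, which lies in $\EEE_r$.

If $f_{N,\deg}$ is a toric form, then Theorem~\ref{decay}, applied to
the original fan $\Sigma$, shows that $f_{N,\deg+v\mu}$ is holomorphic
at $v=0$. Its constant term is then $f_{N,\deg}$.
\end{proof}

\subsection{}
Let $\AAA$ be the $\CC$-algebra generated by
\begin{equation}\label{list}
\begin{array}{ll}
s^{(1)}_{a/l},\quad a=1,\dots,l-1,&\text{if }l\geq5,\\[3pt]
s^{(1)}_{1/4}\text{ and }s^{(2)}_{1/4},&\text{if }l=4,\\[3pt]
s^{(1)}_{1/3}\text{ and }s^{(3)}_{1/3},&\text{if }l=3,\\[3pt]
s^{(2)}_{1/2}\text{ and }s^{(4)}_{1/2},&\text{if }l=2.
\end{array}
\end{equation}

\begin{proposition}\label{generation}
We have $\EEE\subset\AAA$.
\end{proposition}

\begin{proof}
We go through \eqref{gens} in order of weight. Since $s_\alpha$ is odd
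and has period $1$ in $\alpha$, we have $s_{1/2}=0$, and $\AAA$
contains every $s_{a/l}$.

Let $\lambda=\zeta(x)+\zeta(y)-\zeta(x+y)$. The addition theorem
(\S\ref{elliptic}) is the first of the identities
\begin{align}
\wp(x)+\wp(y)+\wp(x+y)&=\lambda^2,\label{add1}\\
\wp'(x)-\wp'(y)&=-2\lambda\,(\wp(x)-\wp(y)),\label{add2}\\
\wp''(x)&=-2\lambda\,\wp'(x)\qquad(y=x).\label{add3}
\end{align}
The second follows by applying $\partial_x-\partial_y$, and the third
by then dividing by $x-y$ and letting $y\to x$. If $x=a/l$ and
$y=b/l$, with $a$, $b$, $a+b$ nonzero modulo $l$, then
$\lambda=2\pi\ii(s_x+s_y-s_{x+y})\in\AAA$. Write $P_a=\wp(a/l)$ and
$P'_a=\wp'(a/l)$, and let $\equiv$ denote congruence modulo the vector
space $\AAA$.

\emph{Weight two.} By \eqref{add1}, $P_{a+b}\equiv-P_a-P_b$. Taking
$b=1$, we see that it suffices to prove $P_1\equiv0$. If $l\geq5$,
then $P_2\equiv-2P_1$ and $P_3\equiv P_1$, so
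\[
4P_1\equiv-2P_2\equiv P_4\equiv-P_1-P_3\equiv-2P_1.
\]
If $l=3$, then $P_1=P_2\equiv-2P_1$. If $l=2$ or $4$, then $P_1$ is a
multiple of a generator, by \eqref{low}.

\emph{Weight three.} Now \eqref{add2} gives $P'_a\equiv P'_b$. If
$l\geq4$, choose a residue $b$ other than $0$ and $\pm a$. Then
$P'_a\equiv P'_b\equiv P'_{-a}=-P'_a$, so $P'_a\equiv0$. If $l=3$,
then $P'_1=-P'_2$ is a multiple of a generator. If $l=2$, then
$P'_1=0$.

\emph{Weights four and six.} If $l\geq3$, then $\wp''(1/l)\in\AAA$ by
\eqref{add3}, and so $g_2=12P_1^2-2\wp''(1/l)\in\AAA$. If $l=2$, then
$g_2\in\AAA$ by \eqref{low}. Finally,
$g_3=4P_1^3-g_2P_1-(P_1')^2\in\AAA$.
\end{proof}

\begin{theorem}[Borisov--Gunnells]\label{main}
Let $l\geq2$. Then $\TTT_r(l)\subset\MMM_r(l)$ for every $r$, and the
ring $\TTT(l)$ is generated by the forms \eqref{list}. Moreover
$\TTT(l)=\EEE$.
\end{theorem}

\begin{proof}
Proposition~\ref{constant} gives
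$\TTT_r(l)\subset\EEE_r\subset\MMM_r(l)$, and
Proposition~\ref{generation} gives $\EEE\subset\AAA$.
Example~\ref{proj} and induction on $k$ show that
$s^{(k)}_{a/l}\in\TTT_k(l)$, so $\AAA\subset\TTT(l)$.
\end{proof}

\section{Hecke operators, lifting, and the Fricke involution}
\label{hecke}

\subsection{}
We finish with the results of \cite[\S5]{BG}. The lattice identities
and the Fricke computation below are essentially the ones used there.
The gain is that Proposition~\ref{constant} applies to $U_p$ directly.

Let $p$ be a prime and $f\in\MMM_r(l)$. Put
\[
(f|U_p)(\tau)=\frac1p\sum_{j=0}^{p-1}f\Bigl(\frac{\tau+j}p\Bigr).
\]
This is the Hecke operator at $p$ when $p\mid l$. When $p\nmid l$, the
Hecke operator is
\[
(f|T_p)(\tau)=(f|U_p)(\tau)+p^{r-1}(f|\varepsilon_p)(p\tau),
\]
where $\varepsilon_p\in\Gamma_0(l)$ has lower right entry congruent to
$p$ modulo $l$. The action of $\varepsilon_p$ replaces $\alpha$ by
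$p\alpha$ in \eqref{gens} (\S\ref{eisenstein}), and hence in the
coefficients of $K_\alpha$. The proof of Proposition~\ref{constant}
then shows that, for a toric form of level $l$,
\begin{equation}\label{diamond}
f_{N,\deg}|\varepsilon_p=f_{N,p\deg}.
\end{equation}

\begin{lemma}\label{lattices}
Let $r\geq1$, and let $\delta$ be a degree function such that
$p\delta$ is regular at $\tau$. Then
\begin{gather}
f_{N,p\delta}(p\tau)=p^{-r}\sum_{\nu\in M/pM}f_{N,\delta+\nu/p}(\tau),
\label{V}\\
(f_{N,\delta}|U_p)(\tau)+p^{r-1}f_{N,p\delta}(p\tau)=
\sum_Lf_{L,\delta}(\tau)+\frac{p-p^{r-1}}{p-1}f_{N,\delta}(\tau),
\label{U}
\end{gather}
where $L$ runs over the sublattices of index $p$ in $N$.
\end{lemma}

\begin{proof}
For $pN\subset L\subset N$, write $R_L=R_{L,\delta}$. The denominator
of $R_L$ divides $\prod_{d\in D}(1-\ee(p\delta(d))x^{pd})$. So the
hypothesis ensures that all the terms below are defined, and the sums
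converge absolutely by Theorem~\ref{decay}.

Orthogonality of characters gives
\[
R_{N,p\delta}(x^p)=R_{pN}(x)=p^{-r}\sum_\nu R_{N,\delta+\nu/p}(x).
\]
Put $x=q^m$ and sum over $m$ to get \eqref{V}.

For $m\in M$ let $L_m=\{n\in N\mid m\cdot n\in p\ZZ\}$, and let
$q^{m/p}$ be the point $x^n=\ee(\tau\,m\cdot n/p)$. Orthogonality also
gives
\[
f_{N,\delta}|U_p=\sum_{m\in M}R_{L_m}(q^{m/p}).
\]
The terms with $m\in pM$ add up to $f_{N,\delta}$. For the other terms
$L_m$ has index $p$, and it equals a given $L$ exactly when
$m/p\in L^*\smallsetminus M$, where $L^*$ is the dual of $L$. Hence
\[
f_{N,\delta}|U_p=f_{N,\delta}+\sum_L\Bigl(f_{L,\delta}-
\sum_{m\in M}R_L(q^m)\Bigr).
\]
A point of $N\smallsetminus pN$ lies in $(p^{r-1}-1)/(p-1)$ of the
lattices $L$, and a point of $pN$ lies in $p^{r-1}$ more. Therefore
\[
\sum_LR_L=\frac{p^{r-1}-1}{p-1}R_N+p^{r-1}R_{pN},
\]
and \eqref{U} follows.
\end{proof}

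\begin{theorem}
The Hecke operators preserve $\TTT_r(l)$.
\end{theorem}

\begin{proof}
Let $f=f_{N,\deg}$ be a toric form of level $l$ and weight $r\geq1$.
If $p\nmid l$, take $\delta=\deg$. By \eqref{diamond}, the left side
of \eqref{U} is $f|T_p$. The ray generators in $L$ are of the form $d$
or $pd$ with $d\in D$, so each $f_{L,\deg}$ is a toric form of level
$l$.

If $p\mid l$, take $\delta=\deg+v\mu$, where $\mu\in M$ is chosen as
in Proposition~\ref{constant} for $N$ and for all the $L$ at once.
Substituting \eqref{V} into \eqref{U} writes $f_{N,\delta}|U_p$ as a
linear combination, with constant coefficients, of the functions
$f_{L,\deg+v\mu}$ and $f_{N,\deg+\nu/p+v\mu}$. Both $\deg$ and
$\deg+\nu/p$ take values in $\frac1l\ZZ$. Taking constant terms at
$v=0$ gives $f|U_p\in\EEE_r=\TTT_r(l)$.
\end{proof}

\begin{corollary}
If $f\in\TTT_r(l)$, then $f(p\tau)\in\TTT_r(pl)$.
\end{corollary}

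\begin{proof}
Apply \eqref{V} with $\delta=\deg/p$. Each $(\deg+\nu)/p$ has values
in $\frac1{pl}\ZZ$ and takes no integer value on $D$.
\end{proof}

\subsection{}
Up to a constant factor, the Fricke involution of $\MMM_r(l)$ is given
by $(f|W_l)(\tau)=(l\tau)^{-r}f(-1/l\tau)$. With this normalization it
is multiplicative.

\begin{theorem}
The operator $W_l$ preserves $\TTT(l)$.
\end{theorem}

\begin{proof}
Suppose that $l\leq4$. The two generators \eqref{list} are
algebraically independent, since $g_2$ and $g_3$ are. Counting
monomials and comparing with the dimensions in \S\ref{eisenstein}, we
find $\TTT_r(l)=\MMM_r(l)$ for all $r$.

For $l\geq5$ it suffices to treat $s_{a/l}=H(a/l,\tau)$ with $0<a<l$,
where $H=\theta'/(2\pi\ii\theta)$. By \eqref{invert},
$s_{a/l}|W_l=a/l+H(a\tau,l\tau)$. Expanding \eqref{triple}, we have up
to additive constants
\begin{align*}
s_{b/l}&=-\sum_{k,n\geq1}\bigl(\ee(kb/l)-\ee(-kb/l)\bigr)q^{kn},\\
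s_{a/l}|W_l&=-\sum_{k,n\geq1}\bigl(\mathbf 1_{k\equiv a\,(l)}-
\mathbf 1_{k\equiv-a\,(l)}\bigr)q^{kn}.
\end{align*}
So $s_{a/l}|W_l-l^{-1}\sum_{b=1}^{l-1}\ee(-ab/l)s_{b/l}$ is constant.
Being a modular form of weight one, it is zero.
\end{proof}

\section{Appendix: background on fans and elliptic functions}
\label{appendix}

\subsection{}\label{fans}
All cones are rational polyhedral and contain no line. A fan is
\emph{simplicial} if the ray generators of each cone are linearly
independent, and \emph{nonsingular} if they are part of a basis of
$N$. Every fan has a simplicial refinement with the same rays, and
also a nonsingular refinement \cite[\S11.1]{CLS}.

It follows that each cone is a disjoint union of relative interiors of
simplicial cones spanned by its own ray generators. The lattice points
in the relative interior of the simplicial cone on $d_1,\dots,d_k$ are
the disjoint union of the sets $b+\sum\ZZ_{\geq0}d_i$, where $b$ runs
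over the lattice points $\sum b_id_i$ with $0<b_i\leq1$.

If $\Sigma$ is complete and $n\in N$, then
\begin{equation}\label{euler}
\sum_{C\in\Sigma,\ C\ni n}(-1)^{\codim C}=1.
\end{equation}
Indeed, the cones containing $n$ give a complete fan in the quotient
of $N_\RR$ by the span of the smallest of them, and \eqref{euler} is
Euler's formula for the induced cell decomposition of a sphere.

\subsection{}\label{elliptic}
The following facts are in \cite[Chs.~XX, XXI]{WW}. The Weierstrass
functions of $\Lambda$ satisfy $\zeta=\sigma'/\sigma$, $\wp=-\zeta'$,
and $(\wp')^2=4\wp^3-g_2\wp-g_3$. The function $\wp$ is even and
$\Lambda$-periodic, $\zeta$ is odd, and $\eta=\zeta(z+1)-\zeta(z)$ is
independent of $z$. We have
\begin{equation}\label{logsigma}
\log\frac{\sigma(z)}z=-\frac{g_2}{240}z^4-\frac{g_3}{840}z^6-\cdots,
\end{equation}
where the coefficient of $z^k$ is a polynomial of weight $k$ in $g_2$
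and $g_3$. We use the addition theorem in the form given by Frobenius
and Stickelberger: if $x,y,x+y\notin\Lambda$, then
\[
\bigl(\zeta(x)+\zeta(y)-\zeta(x+y)\bigr)^2=\wp(x)+\wp(y)+\wp(x+y).
\]

The odd theta function is
\[
\theta(z)=\theta(z,\tau)=-\ii\sum_{n\in\ZZ}(-1)^n
\ee\bigl((n+\tfrac12)^2\tau/2+(n+\tfrac12)z\bigr).
\]
Its zeros are simple and form $\Lambda$. It satisfies
$\theta(z+1)=-\theta(z)$ and $\theta(z+\tau)=-\ee(-z-\tau/2)\theta(z)$,
and $\theta(z)=\theta'(0)\exp(-\eta z^2/2)\sigma(z)$. For the Fricke
involution we also need the logarithmic derivatives of its product
formula and of its inversion formula. With
$H=\theta'/(2\pi\ii\theta)$ and $y=\ee(z)$, these are
\begin{gather}
H(z,\tau)=-\frac12-\sum_{n\geq0}\frac{yq^n}{1-yq^n}+
\sum_{n\geq1}\frac{y^{-1}q^n}{1-y^{-1}q^n},\label{triple}\\
\tau^{-1}H(z/\tau,-1/\tau)=z/\tau+H(z,\tau).\label{invert}
\end{gather}

\subsection{}\label{eisenstein}
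The forms $g_2$ and $g_3$ are algebraically independent modular forms
for $SL_2(\ZZ)$, of weights $4$ and $6$. For
$\alpha\in\frac1l\ZZ\smallsetminus\ZZ$, the division values
$\zeta(\alpha)-\eta\alpha$, $\wp(\alpha)$, and $\wp'(\alpha)$ are
Eisenstein series in $\MMM_1(l)$, $\MMM_2(l)$, and $\MMM_3(l)$
respectively. A matrix in $\Gamma_0(l)$ with lower right entry $t$
acts on them by replacing $\alpha$ with $t\alpha$. See \cite{Hecke} or
\cite[\S\S4.2, 4.6, 4.8]{DS}.

Finally, for $k\geq0$ the dimension of $\MMM_k(l)$ is
$\lfloor k/2\rfloor+1$ if $l=4$, and $\lfloor k/3\rfloor+1$ if $l=3$.
If $l=2$, it is $\lfloor k/4\rfloor+1$ for even $k$ and zero for odd
$k$ \cite[Ch.~3]{DS}. These dimensions are used only for the Fricke
involution.

\end{document}
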